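# The exact threshold for recovering the topology of a manifold from a random Čech complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the threshold, the critical window and the limiting probability for a random Čech complex to have the $k$-th homology of the compact Riemannian manifold from which it is sampled. In the window the spurious homology is free of Poisson rank. For manifolds with boundary of dimension at least three, the thresholds of all degrees $1\le k\le d-1$ agree to second order and are separated by a term $2(k-1)\log\log\log n$. We also find the exact threshold for homotopy equivalence, which in these dimensions comes strictly before coverage, and the threshold after which the topology stays correct.

## 1. Introduction

Let $M$ be a compact connected smooth Riemannian manifold of dimension $d\ge2$ and volume $1$. Its boundary is smooth, possibly empty, and has area $A$. Let $P$ be a Poisson process of intensity $n$ on $M$. The Čech complex $\mathcal C_r$ is the nerve of the open intrinsic balls of radius $r$ about $P$. Put $\Lambda=\omega_dnr^d$, where $\omega_d$ is the volume of the unit ball. Homology has integer coefficients, $r_M>0$ is a sufficiently small constant, and "whp" means with probability tending to $1$.

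We study *recovery* and *permanent recovery*:
$$\mathcal R_k(r)=\{H_k(\mathcal C_r)\cong H_k(M)\},\qquad \mathcal R_k^*(r)=\bigcap_{r\le s\le r_M}\mathcal R_k(s).$$

### Previous results

* For closed $M$, Bobrowski and Weinberger [6] (flat torus) and Bobrowski and Oliveira [5] placed the transition for $\mathcal R_k$ between $\Lambda=\log n+(k-2)\log\log n$ and $\Lambda=\log n+k\log\log n$.
* On the flat torus, Bobrowski [3] found the sharp threshold $\log n+(k-1)\log\log n$ for $\mathcal R_k^*$, $k\le d-2$, with a Poisson limit. This leaves a gap of $\log\log n$ for $\mathcal R_k$.
* The case $A>0$ was posed in [4]. De Kergorlay, Tillmann and Vipond [11] placed the transition for $\mathcal R_k$ between
$$(2-\tfrac2d)\log n-(6-\tfrac2d)\log\log n\quad\text{and}\quad(2-\tfrac2d)\log n+2k\log\log n.$$
* Homotopy equivalence has been obtained through coverage, as in [10, 13]. For $A>0$, Penrose and Yang [14] showed that coverage occurs at $(2-\frac2d)\log n+2(d-2+\frac1d)\log\log n$.

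To my knowledge these are the best bounds known.

### Results

A set $Y=\{y_0,\dots,y_k\}\subset\mathbb R^d$, $k\geq1$, is *well-centred* if it is affinely independent and its circumcentre lies in the relative interior of its convex hull. Its *centre* and *radius* are its circumcentre and circumradius. Let $v_k$ be the Lebesgue measure of the set of $(y_1,\dots,y_k)$ for which $\{0,y_1,\dots,y_k\}$ is well-centred with radius at most $1$. Define
$$D_k=\frac{k\,v_k}{(k+1)!\,\omega_d^k},\qquad E_k=\frac{2^{d+1}(d-1)}{d\,\omega_{d-1}}\binom{d-2}{k-1},$$
$$\kappa_k=\frac{(d-k)\,\omega_{d-k}\,\omega_{d-1}}{\omega_{d-k-1}},\qquad q_k=\frac{d\,\omega_d^2}{\kappa_k^2},$$
$$I_k=D_k\,n\Lambda^{k-1}e^{-\Lambda},\qquad J_k=E_k\,A\,r^{1-d}\,\Lambda^{-1}(\log\Lambda)^{k-1}e^{-\Lambda/2}.$$
For $1\le k\le d-2$ set
$$\mu_k=q_k(I_k+2J_k)/\Lambda,\qquad \mu_k^*=I_k+J_k,$$
and in degree $d-1$ set
$$\mu_{d-1}=I_d+2q_{d-1}J_{d-1}/\Lambda,\qquad\mu_{d-1}^*=I_d+J_{d-1}.$$

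**Theorem.** *Let $1\le k\le d-1$, with $k\le d-2$ if $M$ is closed. Let $r=r(n)\le r_M$ satisfy $\Lambda\to\infty$.*

**(a)** *If $\mu_k\to\mu<\infty$, then whp $H_k(\mathcal C_r)\cong H_k(M)\oplus\mathbb Z^N$, where $N$ converges in law to $\mathrm{Poisson}(\mu)$. If $\mu_k\to\mu=\infty$, then whp $\operatorname{rank}H_k(\mathcal C_r)\ge\mu_k/2$. In both cases $\mathbb P(\mathcal R_k(r))\to e^{-\mu}$.*

**(b)** *If $\mu_k^*\to\mu\in[0,\infty]$, then $\mathbb P(\mathcal R_k^*(r))\to e^{-\mu}$.*

**(c)** *Let $A>0$ and $\mu\in[0,\infty]$. If $\mu_{d-1}\to\mu$, then $\mathbb P(\mathcal C_r\simeq M)\to e^{-\mu}$. If $\mu^*_{d-1}\to\mu$, then $\mathbb P(\mathcal C_s\simeq M\text{ for all }s\in[r,r_M])\to e^{-\mu}$.*

**(d)** *If $M$ is smoothly and isometrically embedded in $\mathbb R^{d'}$, all the statements with $\mu<\infty$ also hold for the Čech complex of ambient Euclidean balls, the estimator of Niyogi, Smale and Weinberger [13].*

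The excluded case, $M$ closed and $k=d-1$, is governed by the classical coverage problem [3, 9]. Substitution gives the explicit thresholds.

**Corollary.** *Fix $x\in\mathbb R$.*

1. *Let $A>0$, $d\ge3$ and $\gamma=2-2/d$. If*
$$\Lambda=\gamma\log n-(6-\tfrac2d)\log\log n+2(k-1)\log\log\log n+x,$$
*then*
$$\mathbb P(\mathcal R_k)\to\exp\big(-2q_kE_k\,\omega_d^{1-1/d}\gamma^{1/d-3}A\,e^{-x/2}\big).$$
*With $4-\frac2d$ in place of $6-\frac2d$, we have $\mathbb P(\mathcal R^*_k)\to\exp(-E_k\omega_d^{1-1/d}\gamma^{1/d-2}Ae^{-x/2})$. The case $k=d-1$ also gives the limits for homotopy equivalence.*

2. *Let $M$ be closed and $k\le d-2$. If $\Lambda=\log n+(k-2)\log\log n+x$, then $\mathbb P(\mathcal R_k)\to\exp(-q_kD_ke^{-x})$.*

3. *Let $A>0$ and $d=2$. If $\Lambda=\log n+\log\log n+x$, then $\mathcal R_1$, $\mathcal R_1^*$ and $\{\mathcal C_r\simeq M\}$ all have limiting probability $\exp(-D_2e^{-x})$.*

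For example, the homotopy type of a $3$-manifold with boundary is recovered at
$$\Lambda=\tfrac43\log n-\tfrac{16}3\log\log n+2\log\log\log n,$$
whereas coverage needs $\frac43\log n+\frac83\log\log n$. For a smooth convex body, (c) gives the exact threshold for contractibility, whose order of magnitude is due to Kahle [10].

For the flat torus and field coefficients, (b) is Bobrowski's theorem, and [3] anticipates its extension to other closed manifolds. The main new statements are (a), (c), (d) and the boundary case of (b).

### Method

The uncovered region splits into tiny, well separated holes, and the error in homology is a direct sum over holes. The quantities $I_k$ and $J_k$ count births of $k$-cycles after radius $r$. Near the boundary, a typical birth simplex has two nearly antipodal vertices, and each of its other $k-1$ barycentric coordinates ranges over all scales between $1/\Lambda$ and $1$. This produces the factor $(\log\Lambda)^{k-1}$. A cycle then lives for a time of order $r/\Lambda^2$. We find the law of this lifetime, together with a uniform tail bound.

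The use of critical faces comes from [5, 6], and the pairing of a critical face with its first coface from [3]. We use the discrete Morse theory of Bauer and Edelsbrunner [2], and a subdivision into nearly flat cells similar to that of [14].

Throughout, $C$ denotes a positive constant that may change from line to line, and $O_P$ denotes boundedness in probability. Expected counts of tuples of Poisson points are computed with the Mecke formula [12].

## 2. Smallest enclosing balls

Let $Y$ be well-centred, with radius $\rho$ and centre $c=\sum a_iy_i$, where $a_i>0$ and $\sum a_i=1$. For every $x$, also in a larger Euclidean space,
$$\sum_i a_i|x-y_i|^2=\rho^2+|x-c|^2.\tag{1}$$
Hence $\bar B(c,\rho)$ is the smallest ball enclosing $Y$. Conversely, by Carathéodory's theorem, the smallest ball enclosing a finite set $\sigma$ with $|\sigma|\ge2$ is that of a well-centred subset. Write $R(\sigma)$ for its radius.

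We also need the effect of adding a point. Let $Y$ be any affinely independent set, with circumcentre $c$ and circumradius $\rho$. Let $y=c+u\xi$, with $u>0$ and $|\xi|=1$, and let $\xi^\perp\ne0$ be the component of $\xi$ orthogonal to the affine hull of $Y$. Then $Y\cup y$ has circumcentre $c+\tau(y)\xi^\perp/|\xi^\perp|$ and squared circumradius $\rho^2+\tau(y)^2$, where
$$\tau(y)=\frac{u^2-\rho^2}{2u|\xi^\perp|}.\tag{2}$$

Call a finite set $F$ *$\eta$-robust* if:

* the numbers $1$, $2$ and the radii of the well-centred subsets of $F$ are pairwise more than $\eta^{1/3}$ apart;
* for each well-centred $Y\subset F$, every point of $F\setminus Y$ is more than $\eta^{1/3}$ from the sphere $\partial B(c,\rho)$.

**Lemma 1.** *Let $\eta$ be small and $z\in\mathbb R^d$.*

*(i) Let $F\subset B(z,5)$ be $\eta$-robust. Let $T\subset\mathbb R^{d'}$, $d'\ge d$, be closed and contain $\operatorname{conv}F$. Let $g$ be continuous on $T\times F$ with $|g(x,y)-|x-y||\le\eta$, and put*
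$$R'(\sigma)=\min_{x\in T}\max_{y\in\sigma}g(x,y).$$
*Then the numbers $1,2,R'(\sigma)$, for $\sigma\subset F$ with $|\sigma|\ge2$, are in the same order as $1,2,R(\sigma)$, including ties.*

*(ii) Let $F$ consist of $z$ and a Poisson process on $B(z,5)$ with intensity at most $\lambda$, where $\lambda\ge1$. Then $F$ fails to be $\eta$-robust with probability at most $C\lambda^{2d+2}\eta^{1/6}$.*

*Proof.* (i) Clearly $|R'-R|\le\eta$. It therefore suffices to prove $R'(\sigma)=R'(Y)$ when $Y\subset\sigma$ is well-centred with $R(Y)=R(\sigma)=\rho$. Let $x$ attain $R'(Y)$. By (1), $|x-c|^2\le(\rho+2\eta)^2-\rho^2\le25\eta$. So for $y\in\sigma\setminus Y$,
$$g(x,y)\le\rho-\eta^{1/3}+5\sqrt\eta+\eta<R'(Y).$$

(ii) A violation involves at most $2d+2$ points and is translation invariant. It suffices to show that violating configurations of diameter at most $10$, modulo translation, have measure $O(\eta^{1/6})$. We fix all points but one.

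For the second condition, the remaining point lies in a shell of volume $O(\eta^{1/3})$. For the first, vary a point $y$ on which only one of the two compared numbers depends. Apply (2) to the other points of the well-centred set containing $y$. A violation confines $\tau(y)^2$ to an interval of length $O(\eta^{1/3})$. Since $\partial\tau/\partial u\ge1/2$, it confines $u\le15$ to a set of measure $O(\eta^{1/6})$ on each ray. ∎

In particular, almost surely distinct well-centred subsets have distinct radii, and no further point lies on their spheres.

## 3. Holes in the flat models

In Sections 3–5, $P$ is a Poisson process of intensity $\lambda\to\infty$ on a space $X$, and $\Lambda=\omega_d\lambda$. There are two models:

* the *bulk model*: $X=\Pi=\mathbb R^d$ and $\alpha=1$;
* the *half-space model*: $X=\{x_d\ge0\}$, $\Pi=\partial X$ and $\alpha=1/2$.

Write $\operatorname{ht}(x)=\operatorname{dist}(x,\Pi)$ for the height of $x$. Balls are taken in $X$. Put
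$$f(x)=\operatorname{dist}(x,P),\qquad W_s=\{x\in X:f(x)\ge s\},$$
$$s_0=1-\frac1\lambda,\qquad s_1=1-\frac1{2\lambda},\qquad L=\lambda^{-2/3}.$$

For $x\in W_{s_1}$ let $K(x)=W_{s_0}\cap B(x,10)$. If $K(x)$ has diameter at most $L$ and all its points have height at most $L$, we call it a *hole*. Otherwise we call $x$ *wild*.

Holes are compact, and distinct holes are more than $9$ apart. The *location* of a hole is the projection to $\Pi$ of its lexicographically least point. The *intensity* of a stationary family of holes or faces is its mean number per unit volume of $\Pi$.

**Lemma 2.** *For every unit ball $B$,*
$$\mathbb P(B\cap W_{s_0}\ne\emptyset)\le C\lambda^de^{-\alpha\Lambda},\qquad \mathbb P(B\text{ contains a wild point})\le C\lambda^{2d}e^{-\alpha\Lambda-\lambda^{1/3}/C}.$$

*Proof.* For $x,x'\in X$,
$$\operatorname{vol}\big(B(x,1)\cup B(x',1)\big)\ge\alpha\omega_d+C^{-1}\min\{1,\ |x-x'|+\operatorname{ht}(x')\}.\tag{3}$$
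This is elementary in the bulk, and follows by reflection when $x,x'\in\partial X$. In general, projecting both centres to $\partial X$ does not increase the volume, as one sees on each vertical line. Also a single ball has volume at least $\omega_d/2+C^{-1}\min\{1,\operatorname{ht}(x)\}$. Averaging these bounds gives (3).

Take a grid in $X$ with a point within $1/\lambda$ of every point, and with $O(\lambda^d)$ points per unit ball. Each point of $W_{s_0}$ yields a nearby grid point whose ball of radius $1-2/\lambda$ contains no point of $P$. This change of centre and radius alters volumes by $O(1/\lambda)$. A union bound gives the first estimate.

If $x$ is wild, some $x'\in K(x)$ has $|x-x'|+\operatorname{ht}(x')\ge L/2$. The second estimate follows from (3) and a union bound over pairs of grid points. ∎

A *critical $j$-face*, $j\ge1$, is a well-centred $Y\subset P$ with $j+1$ points and $P\cap B(c,\rho)=\emptyset$. For such a face, (1) gives
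$$f(x)^2\le\rho^2+|x-c|^2\qquad\text{for all }x.\tag{4}$$
The face *belongs to* a hole $K$ if $c\in K$.

For a hole $K$ and $s\in[s_0,2]$, put $\Omega_s=X\setminus(K\cap W_s)$. Every point of $K$ is within $2L$ of a point where $f<s_0$. So $f\le1+2L$ on $K$, and $\Omega_2=X$.

By a fixed rule, choose a point $z=z(K)$ of the lattice $(10d)^{-1}\mathbb Z^d\cap X$ within $1/10$ of $K$. Define its *link*
$$\mathcal L_s=\{\sigma\subset P:\ \sigma\neq\emptyset,\ R(\sigma\cup z)<s\}.$$

**Lemma 3.** *For large $\lambda$, almost surely every hole has the following properties.*

*(i) $\mathcal L_s\simeq\Omega_s$ for $s\in[s_0,2]$.*

*(ii) $\Omega_{s_0}$ is contractible in the half-space model, and homotopy equivalent to $S^{d-1}$ in the bulk model.*

*(iii) As $s$ increases from $s_0$ to $2$, each critical face belonging to $K$ enters $\mathcal L_s$ alone, when $s$ passes its radius. All other changes of $\mathcal L_s$ are inverse collapses.*

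*Proof.* (i) The complex $\mathcal L_s$ is the nerve of the convex sets $B(y,s)\cap B(z,s)$, $y\in P$. Their union is $B(z,s)\cap\Omega_s$. This set and $\Omega_s$ both deformation retract radially onto $\bar B(z,1/2)\cap\Omega_s$.

(ii) Let $K=K(x)$, and let $o$ be the projection of $x$ to $\Pi$. For $y\in X$ we have $|y-o|^2\ge|y-x|^2-\operatorname{ht}(x)^2$. Thus $f(o)^2\ge s_1^2-L^2$. For $w\in K$, $y\in P$ and $t\in[0,1]$,
$$\begin{aligned}|(1-t)w+to-y|^2&=(1-t)|w-y|^2+t|o-y|^2-t(1-t)|w-o|^2\\&\ge s_0^2+t(s_1^2-s_0^2-5L^2)\ \ge\ s_0^2.\end{aligned}$$
So $K$ is star-shaped about $o$. Therefore $X\setminus K$ deformation retracts radially onto $X\setminus B(o,1)$, which has the stated homotopy type.

(iii) We argue as in [2]. Suppose simplices enter at radius $\rho$. There is a unique well-centred $Y\subset P\cup z$ of that radius. The entering simplices are those with
$$Y\setminus z\subset\sigma\subset P\cap\bar B(c,\rho).$$
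If the open ball contains some $y\in P$, pairing $\sigma\setminus y$ with $\sigma\cup y$ collapses them all.

Otherwise $c\in W_{s_0}$ and $|c-z|\le2$, so $c\in K$. Then $|c-z|<1/2<\rho$, so $z\notin Y$. Thus $Y$ is a critical face belonging to $K$, and it enters alone. Conversely, $z$ lies inside the ball of every critical face belonging to $K$, so each such face arises in this way. ∎

## 4. Counting critical faces

Write an ordered well-centred tuple as $y_i=c+\rho\theta_i$, with $\theta_i\in S^{d-1}$ and $\sum a_i\theta_i=0$. By translation and scaling, Lebesgue measure on these tuples has the form
$$dy=\rho^{dk-1}\,dc\,d\rho\,\nu(d\theta),$$
where $\nu$ is symmetric in the indices and has total mass $dk\,v_k$.

We need an explicit formula for $\nu$. Use $\theta_0$ and $(a_i,\theta_i)_{i\ge2}$ as coordinates. They determine the shape: with $w=\sum_{i\ge2}a_i\theta_i$ and $a=1-\sum_{i\ge2}a_i$,
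$$a_0=\frac{a^2-|w|^2}{2(a+\theta_0\cdot w)},\qquad a_1=a-a_0,\qquad\theta_1=-\frac{a_0\theta_0+w}{a_1}.\tag{5}$$
Let $V$ be the matrix with columns $\theta_i-\theta_0$, $1\le i\le k$, and put $\Gamma=\det(V^TV)/|\theta_1-\theta_0|^2$. This is the Gram determinant of the projections of $\theta_i-\theta_0$, $i\ge2$, to $(\theta_1-\theta_0)^\perp$, so it is bounded. Then
$$\nu(d\theta)=2a_1^{1-d}\,\Gamma\;d\theta_0\prod_{i\ge2}da_i\,d\theta_i.\tag{6}$$

To verify (6), consider the constraints $|y_i-c|-\rho=0$ for $0\le i\le k$ and $\sum a_i(y_i-c)=0$. We solve them in two ways.

* At fixed $y$, their Jacobian in $(c,\rho,a_1,\dots,a_k)$ has absolute value $\rho^k\det(V^TV)$.
* In polar coordinates $y_i=c+\rho_i\theta_i$, their Jacobian in $(\rho_0,\dots,\rho_k,a_1,\theta_1)$ has absolute value $\rho^da_1^{d-1}(1-\theta_0\cdot\theta_1)=\rho^da_1^{d-1}|\theta_1-\theta_0|^2/2$.

The change of variables between the two resulting coordinate systems is the first Jacobian divided by the second, times the polar factor $\rho^{(d-1)(k+1)}$. This gives (6).

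Let $\iota=\iota(\theta)$ be the distance from $0$ to the relative boundary of $\operatorname{conv}\{\theta_i\}$. A tuple whose centre has height $\rho h$ lies in the half-space exactly when its shape lies in
$$\Theta_h=\{\theta:\ t_i:=h+\theta_i\cdot e_d\ge0\text{ for all }i\}.$$

**Lemma 4.** *Let $1\le k\le d-1$. For $0<h\le1/2$ we have $\nu(\Theta_h)\le Ch^k\log^{k-1}(1/h)$. As $h\to0$,*
$$\frac{\nu(\Theta_h)}{(k+1)!}\sim2^d(d-1)\binom{d-2}{k-1}\frac{(\omega_{d-1}h)^k}{k!}\log^{k-1}\frac1h.$$
*Moreover, $\iota/h\to\infty$ in probability under the normalised restriction of $\nu$ to $\Theta_h$.*

*Proof.* By symmetry we may assume that $a_0,a_1$ are the two largest weights, and multiply by $\binom{k+1}2$. The triangle inequality gives $a_i\le1/2$ for all $i$. So $a_0,a_1\ge1/(2k)$, and the density in (6) is at most $C\Gamma\le C$.

Since $\sum a_it_i=h$, on $\Theta_h$ we have $0\le t_i\le h/a_i$. Hence
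$$\nu(\Theta_h)\le Ch\Big(\int_0^1\min\{1,h/a\}\,da\Big)^{k-1}\le Ch^k\log^{k-1}(1/h).$$

Put $\varepsilon=1/\log(1/h)$. The values $a\notin[h/\varepsilon,\varepsilon]$ contribute only $O(h\log(1/\varepsilon))$ to the integral. So we may restrict to the region where $a_i\in[h/\varepsilon,\varepsilon]$ for all $i\ge2$.

In this region (5) defines a valid shape for almost all values of the coordinates. It has $a_0,a_1=\frac12+O(\varepsilon)$ and $\theta_1=-\theta_0+O(\varepsilon)$. On $\Theta_h$ every $t_i$ is $O(\varepsilon)$. Let $\zeta_i\in S^{d-2}$ be the horizontal direction of $\theta_i$, so that $d\theta_i=(1+O(\varepsilon))\,dt_i\,d\zeta_i$. The density in (6) is $2^d\Gamma_0+O(\varepsilon)$, where $\Gamma_0$ is the Gram determinant of the projections of $\zeta_2,\dots,\zeta_k$ to $\zeta_0^\perp\subset\mathbb R^{d-1}$. There are now three integrations.

* The condition $t_1\ge0$ reads $a_0t_0+\sum_{i\ge2}a_it_i\le h$. So the nonnegative variables $(t_0,t_2,\dots,t_k)$ range over a set of volume
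$$(1+O(\varepsilon))\frac{2h^k}{k!\prod_{i\ge2}a_i}.$$
* Integrating $\prod_{i\geq2} da_i/a_i$ gives $\log^{k-1}(\varepsilon^2/h)\sim\log^{k-1}(1/h)$.
* The coordinates of a uniform point of $S^{d-2}$ are uncorrelated with variance $1/(d-1)$. By the Cauchy–Binet formula,
$$\int\Gamma_0\,d\zeta_0\,d\zeta_2\cdots d\zeta_k=\big((d-1)\omega_{d-1}\big)^k\binom{d-2}{k-1}\frac{(k-1)!}{(d-1)^{k-1}}.$$

Multiplying these gives the asymptotic formula.

Finally, the density is at most $C\Gamma$, so the part of the region with $\Gamma\le\varepsilon$ has relative measure $O(\varepsilon)$. Elsewhere every altitude of the simplex is at least $\sqrt\varepsilon/C$. The distance from $0$ to the facet opposite $\theta_i$ is $a_i$ times the corresponding altitude. Hence $\iota\ge h/(C\sqrt\varepsilon)$. ∎

Let $b_k(\rho)\,d\rho$ be the intensity of critical $k$-faces with radius in $d\rho$, for $\rho\in[s_0,2]$. In the half-space we count only faces with $h\le1/2$, which includes all faces belonging to holes. In the bulk, the Mecke formula gives
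$$b_k(\rho)=dD_k\,\lambda\Lambda^k\rho^{dk-1}e^{-\Lambda\rho^d}.\tag{7}$$

In the half-space, a unit ball at height $h$ has volume
$$\varphi(h)=\frac{\omega_d}2+\omega_{d-1}\int_0^h(1-t^2)^{(d-1)/2}dt.$$
For $k\le d-1$, substitute $u=\lambda h$ and apply Lemma 4 with the dominating function $Cu^k(1+|\log u|)^{k-1}e^{-u/C}$. Uniformly in $\rho$, this gives
$$\begin{aligned}b_k(\rho)&=\frac{\lambda^{k+1}\rho^{dk}}{(k+1)!}\int_0^{1/2}\nu(\Theta_h)e^{-\lambda\rho^d\varphi(h)}dh\\&\sim\frac d2E_k\,\rho^{-d}(\log\Lambda)^{k-1}e^{-\Lambda\rho^d/2}.\end{aligned}\tag{8}$$

Let $\mathbb P_\rho$ be the Palm law of a critical $k$-face $Y$ of radius $\rho$ together with the process around it. In the half-space, $(h,\theta)$ has law proportional to
$$\mathbf 1\{h\le\tfrac12,\ \theta\in\Theta_h\}\,e^{-\lambda\rho^d\varphi(h)}\,dh\,\nu(d\theta).$$
In the bulk, $h=0$ and $\theta$ has law proportional to $\nu$. Given $Y$, the rest of $P$ is Poisson on $X\setminus B(c,\rho)$.

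In the half-space, the normalised density of $\lambda h$ is bounded by the dominating function above. Together with Lemma 4, this gives in both models, uniformly in $\rho$,
$$\mathbb P_\rho(\lambda h>t)\le Ce^{-t/C},\qquad\lambda\iota\to\infty\ \text{ in probability}.\tag{9}$$

## 5. Lifetimes of cycles

For a critical face define
$$\ell=\sup\{|x-c|:\ x\in X,\ |x-c|\le L,\ f(x)^2\ge\rho^2-|x-c|^2\}.$$
The next bound holds whatever the shape of the face. It will rule out a contribution from rare, long-lived cycles.

**Lemma 5.** *Uniformly in $\rho\in[s_0,2]$, we have $\mathbb P_\rho(\lambda\ell>t)\le Ce^{-t/C}$.*

*Proof.* By (9) we may assume $\operatorname{ht}(c)\le t/(10\lambda)$. Suppose $x=c+lw$ satisfies the conditions defining $\ell$, with $|w|=1$ and $t/\lambda<l\le L$. In the half-space this forces $w_d\ge-1/10$.

Fix finitely many spherical caps, lying in the upper hemisphere in the half-space case, so that every such $w$ satisfies $w\cdot\xi\ge1/2$ throughout one of them. Let $y=c+(\rho+u)\xi$, with $\xi$ in that cap and $0<u\le t/(10\lambda)$. Then $y\in X$ and
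$$|y-x|^2\le(\rho+l/10)^2-\rho l+l^2<\rho^2-l^2.$$
So $y\notin P$. Thus one of finitely many subsets of $X\setminus B(c,\rho)$, each of volume at least $t/(C\lambda)$, contains no point of $P$. ∎

Call a critical $k$-face $Y$ *simple* if:

* **(S1)** $\operatorname{ht}(c)\le L/2$ and $W_{s_0}\cap B(c,11)\subset B(c,L/2)$;
* **(S2)** no other critical face of dimension at most $k$ has its centre within $L$ of $c$;
* **(S3)** if $k\le d-1$, there is a critical face $Y_+=Y\cup y$ whose centre $c_+$ is within $L$ of $c$ and whose radius is $\rho_+=\min_{y'\in P\setminus Y}R(Y\cup y')$.

In (S3), put $\tau=|c_+-c|$. Then $\rho_+^2=\rho^2+\tau^2$ and $\tau\le\ell$.

**Lemma 6.** *Let $s_0\le\rho\le1+O(1/\lambda)$. For $k\le d-1$ and fixed $t\ge0$,*
$$\mathbb P_\rho(Y\text{ is simple and }\lambda\tau\ge t)\to e^{-\alpha\kappa_kt}.$$
*In particular $Y$ is simple whp. The latter also holds for $k=d$ in the bulk.*

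*Proof.* **(S1).** Use the grid of Lemma 2. If $L/3\le|x'-c|\le12$, then by (3) and (9),
$$\operatorname{vol}\big(B(x',1-2/\lambda)\setminus B(c,\rho)\big)\ge L/C-O_P(1/\lambda).$$
A union bound over $O(\lambda^d)$ grid points proves (S1) whp.

Now let $k\le d-1$ and fix $t$. Call the points of $P\setminus Y$ in $\bar B(c,\rho+2t/\lambda)$ *shell points*. Given $Y$, their number is Poisson with bounded mean, and their directions from $c$ are independent with bounded density.

**(S3).** With $\tau(\cdot)$ as in (2), let $y$ minimise $\tau(y)$ over $P\setminus Y$, and put $\tau=\tau(y)$. The condition $0\le\tau(c+u\xi)\le t/\lambda$ means
$$\rho\le u\le\rho+t|\xi^\perp|/\lambda+O(\lambda^{-2}),$$
and it implies $u\le\rho+2t/\lambda$. This region of $\mathbb R^d$ is symmetric about $c$. Since $h\to0$ in probability, asymptotically a fraction $\alpha$ of it lies in $X$.

The identity $\int_{S^{j-1}}|x\cdot\xi|\,d\xi=2\omega_{j-1}|x|$, used in dimensions $j=d-k$ and $j=d$, gives $\int_{S^{d-1}}|\xi^\perp|\,d\xi=\kappa_k$. Hence
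$$\mathbb P_\rho(\lambda\tau>t)\to e^{-\alpha\kappa_kt}.$$

As $t$ is arbitrary, it remains to check (S3) whp on the event $\lambda\tau\le t$. For every shell point $y'$ we have $1/|\xi^\perp|=O_P(1)$. By (2), the circumcentre of $Y\cup y'$ can then be written as $\epsilon y'+(1-\epsilon)w$. Here $0<\epsilon=O_P(1/\lambda)$, and $w$ lies in the affine hull of $Y$ with $|w-c|=O_P(1/\lambda)$. Since $\lambda\iota\to\infty$, whp all these sets $Y\cup y'$ are well-centred.

Let $c_+$ and $\rho_+$ be the centre and radius of $Y\cup y$. For shell points,
$$R(Y\cup y')^2=\rho^2+\tau(y')^2\ge\rho_+^2.$$
By (1), any ball of radius at most $\rho_+$ containing $Y$ lies in $\bar B(c,\rho+2\tau)$. So $R(Y\cup y')\ge\rho_+$ for the remaining points too.

Finally, for every $y'\in P\setminus Y$,
$$|y'-c_+|^2\ge\rho_+^2+2(\tau(y')-\tau)\,|(y'-c)^\perp|\ge\rho_+^2.$$
So $Y\cup y$ is critical.

**(S2).** Let $Y'\ne Y$ be a critical face with $|Y'|\le k+1$, radius $\rho'$, and centre $c'$ within $L$ of $c$. Applying (4) to $Y'$ at the point $c$ gives
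$$f(c')^2=\rho'^2\ge\rho^2-|c'-c|^2.\tag{10}$$
Thus $|c'-c|\le\ell$. By Lemma 5 it suffices to work on the event $\lambda\ell\le t$. Then $\rho'\le\rho+t/\lambda$, so every point of $Y'\setminus Y$ is a shell point.

Write $c'-c=\sum_{y'\in Y'}a'_{y'}(y'-c)$ as a convex combination. Fix $y'\in Y'\setminus Y$. The other vectors in this sum number at most $d-1$, so they span a proper subspace. The distance of $y'-c$ from that subspace is bounded below in probability, simultaneously over the $O_P(1)$ possible choices of $Y'$ and $y'$. Hence $a'_{y'}=O_P(1/\lambda)$.

It follows that $Y'\cap Y$ is nonempty and that $c$ is within $O_P(1/\lambda)$ of its convex hull. But $Y'\cap Y$ is a proper subset of $Y$, and $\lambda\iota\to\infty$. So whp no such $Y'$ exists.

For $k=d$ in the bulk, whp $\rho\iota>L$. Then for $0<|x-c|\le L$,
$$f(x)^2\le\rho^2+|x-c|^2-2\rho\iota|x-c|<\rho^2-|x-c|^2.$$
By (10), this proves (S2). ∎

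Define $m_k^*$ and $m_k$ by the following table.

| Model | $m_k^*$ | $m_k$ |
|---|---|---|
| half-space, $k\le d-1$ | $E_k\Lambda^{-1}(\log\Lambda)^{k-1}e^{-\Lambda/2}$ | $2q_km_k^*/\Lambda$ |
| bulk, $k\le d-2$ | $D_k\lambda\Lambda^{k-1}e^{-\Lambda}$ | $q_km_k^*/\Lambda$ |
| bulk, $k=d-1$ | $D_d\lambda\Lambda^{d-1}e^{-\Lambda}$ | $m_k^*$ |

**Proposition 7.** *Let $1\le k\le d-1$.*

*(i) The holes with $H_k(\Omega_1)\ne0$ have intensity $(1+o(1))m_k$. So do the holes with $H_k(\Omega_1)\cong\mathbb Z$.*

*(ii) The holes with $H_k(\Omega_s)\ne0$ for some $s\in[1,2]$ have intensity $(1+o(1))m_k^*$.*

*(iii) In the half-space, the holes with $\Omega_1$ not simply connected have intensity $O(m_1)$. Those with $\Omega_s$ not simply connected for some $s\in[1,2]$ have intensity $O(m_1^*)$.*

*Proof.* We first treat the first two rows of the table. There, by Lemma 3(ii), $\Omega_{s_0}$ has no reduced homology in degrees at most $k$. By (7) and (8),
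$$\int_1^2b_k(\rho)\,d\rho\sim\frac{b_k(1)}{\alpha d\Lambda}\sim m_k^*,\qquad\frac{b_k(1)}{(\alpha\kappa_k\lambda)^2}\sim m_k.\tag{11}$$

*Step 1: the effect of a simple face.* We claim that if a simple $k$-face $Y$ belongs to a hole, then
$$H_k(\Omega_s)\cong\begin{cases}\mathbb Z,&\rho<s\le\rho_+,\\0,&\text{for all other }s\in[s_0,2].\end{cases}\tag{12}$$
By (S2) and Lemma 3, $Y$ is the only cell of dimension at most $k$ attached in the filtration $\mathcal L_s$. So $H_k$ and $\tilde H_{k-1}$ vanish before $Y$ enters. Afterwards $H_k$ is generated by a single cycle in which $Y$ has coefficient $1$.

For $\rho<s\le\rho_+$ the simplex $Y$ has no proper coface. The coefficient of $Y$ therefore defines an isomorphism $H_k(\mathcal L_s)\to\mathbb Z$. Next, $Y_+$ belongs to the same hole and enters alone. Its boundary has coefficient $\pm1$ on $Y$, so it kills the generator. This proves (12).

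A simple face with $\rho\ge s_0$ and $\rho_+\ge1$ does belong to a hole, namely $K(c_+)$, by (S1). By (S2), different simple $k$-faces belong to different holes.

*Step 2: faces born before radius $1$.* Call a critical face *recent* if $s_0\le\rho<1$ and $\rho^2+\ell^2\ge1$. Suppose a hole contains a point $x\in W_1$. By (4), every face belonging to it with $\rho<1$ satisfies $1\le\rho^2+|x-c|^2\le\rho^2+\ell^2$, and so is recent. In particular, every hole with $H_k(\Omega_1)\ne0$ has a recent $k$-face.

Substitute $\rho^2=1-t^2/\lambda^2$, so that $|d\rho|=t\,dt/(\lambda^2\rho)$. On $[s_0,1]$ we have $b_k(\rho)\le Cb_k(1)$, and for fixed $t$ we have $b_k(\rho)\sim b_k(1)$. A face in this range is recent exactly when $\lambda\ell\ge t$. Lemma 5 supplies the dominating function $Cte^{-t/C}$. By Lemma 6 and dominated convergence:

* recent $k$-faces have intensity $O(m_k)$;
* recent $k$-faces that are not simple have intensity $o(m_k)$;
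* simple $k$-faces with $s_0\le\rho<1\le\rho_+$ have intensity asymptotic to
$$\frac{b_k(1)}{\lambda^2}\int_0^\infty te^{-\alpha\kappa_kt}dt\sim m_k.$$

Together with (12), this proves (i).

*Step 3: later faces.* A hole counted in (ii) has a critical $k$-face that is recent or has radius at least $1$. Recent faces contribute $O(m_k)=o(m_k^*)$. Faces with radius in $[1,2]$ have intensity asymptotic to $m_k^*$ by (11). For them $\lambda(\rho-1)$ is tight, so all but a fraction $o(1)$ are simple. By Step 1, each simple one gives a different hole counted in (ii). This proves (ii).

In the half-space, Lemma 3 shows that $\Omega_s$ is simply connected unless a critical $1$-face has entered. The bounds of Steps 2 and 3 with $k=1$ therefore give (iii).

*Step 4: the bulk with $k=d-1$.* Since $\Omega_2$ is contractible, a hole counted in (i) or (ii) has a critical $d$-face of radius at least $1$. By (7), critical $d$-faces with radius in $[1,2]$ have intensity asymptotic to $m_{d-1}$, and all but a fraction $o(1)$ are simple. A simple one belongs to the hole $K(c)$ and is its only critical face. For that hole, $\Omega_1\simeq S^{d-1}$. ∎

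## 6. Proof of the Theorem

Rescale $M$ by $1/r$. The radius of interest becomes $1$, and the intensity becomes $\lambda=nr^d$. From now on all radii are rescaled, and $U_s$ is the union of the balls of radius $s$ about $P$. We treat the intrinsic and ambient complexes together.

### 6.1. Nerves and dense samples

A compact smooth Riemannian manifold with boundary has curvature bounded above in Alexandrov's sense [1]. So small intrinsic balls are convex, and their nonempty intersections are contractible. In both settings the nerve theorem gives $\mathcal C_s\simeq U_s$, compatibly with inclusions [7].

We use the following fact. Suppose every point of $M$ is within $\epsilon$ of a finite set $P'\subset M$. If $s>\epsilon$, the intrinsic $s$-balls about $P'$ cover $M$. In the ambient setting let $\varrho\asymp1/r$ be the reach of $M$. If
$$s\le\varrho/16\quad\text{and}\quad\epsilon+4s^2/\varrho<s,\tag{13}$$
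then the union of the ambient $s$-balls about $P'$ deformation retracts onto $M$.

To see this, let $x\in B(y,s)$ with $y\in P'$, and let $\bar x$ be the nearest point of $M$ to $x$. If $|\bar x-y|<s$, the segment $[x,\bar x]$ lies in $B(y,s)$. Otherwise $|x-y|<|\bar x-y|\le2s$. Federer's inequality [8, Theorem 4.8(7)] then gives
$$|x-\bar x|^2<2(x-\bar x)\cdot(y-\bar x)\le|x-\bar x|\,|y-\bar x|^2/\varrho.$$
So $|x-\bar x|\le4s^2/\varrho$, and the segment lies in the ball about a point of $P'$ within $\epsilon$ of $\bar x$. Moving along these segments is the required retraction.

When $\Lambda=3\log n$, the grid bound of Lemma 2 shows that $P$ is $s_0$-dense in $M$ except with probability $O(n\lambda^de^{-\Lambda/2})=o(1)$. The complex is then homotopy equivalent to $M$ at this and all larger admissible radii. Also $\mu_k,\mu_k^*\to0$ whenever $\Lambda\ge3\log n$.

We may therefore assume $\Lambda\le3\log n$. Then **every positive power of $r$ is smaller than every negative power of $\lambda$**, for large $n$.

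### 6.2. Nearly flat cells

Fix smooth triangulations of $M$ and of $\partial M$. Cut their top simplices by coordinate grids whose mesh was $\sqrt r$ before rescaling. Let $p=d$ for $M$ and $p=d-1$ for $\partial M$. In each case we obtain $O(r^{-p/2})$ cells of diameter $O(r^{-1/2})$. Call their boundaries *walls*. The $200$-neighbourhood of the walls is covered by $O(r^{1/2-p})$ unit balls.

The *core* of a cell consists of its points more than $40$ from its walls. The interior cores have total volume $(1+o(1))r^{-d}$. The boundary cores have total area $(1+o(1))Ar^{1-d}$. The $15$-neighbourhoods of all the cores are pairwise disjoint.

Around each cell choose coordinates, with uniformly bounded derivatives before rescaling, in which the metric is Euclidean at one point of the cell. For boundary cells use half-space coordinates. For interior cells use coordinates in a smooth extension of $M$. Replacing $x_d$ by $\int_0^{x_d}\sqrt{\det g}$, where $g$ is the metric tensor, makes the chart preserve volume exactly.

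On the $200$-neighbourhood of the cell, the metric is Euclidean up to a factor $1+O(\sqrt r)$. So distances up to $100$ are distorted by at most $\eta=C\sqrt r$. In the ambient setting, the embedding of each chart ball of radius $20$ is likewise within $\eta$ of an affine isometry.

Complete the image of $P$ in each chart to the corresponding flat model by adding independent Poisson points. Call a hole of this flat process *listed* if its location lies in the core. We regard listed holes as subsets of $M$; they are more than $8$ apart. The listed holes of a core and their links depend only on $P$ within $15$ of that core. Hence different cores are independent.

Call a listed hole *robust* if $\{z\}\cup(P\cap B(z,5))$ is $\eta$-robust in its chart. Let $\mathcal G$ be the event that all listed holes are robust and that every $x\in M$ with $\operatorname{dist}(x,P)\ge1-1/(4\lambda)$ lies in a listed hole.

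**Lemma 8.** *The expected number of non-robust listed holes is $o(\mu_k)$, and $\mathbb P(\mathcal G^c)=o(\mu_k)$.*

*Proof.* Put $S=r^{-d}e^{-\Lambda}+Ar^{1-d}e^{-\Lambda/2}$. By the definition of $\mu_k$,
$$S\le C\lambda^2\mu_k.\tag{14}$$

A hole yields an empty ball of radius $1-2/\lambda$ about a grid point near its lattice point $z$. Conditionally on this ball being empty, $P$ is still Poisson with intensity at most $\lambda$. By Lemma 1(ii), the expected number of non-robust listed holes is at most $C\lambda^{3d+2}\eta^{1/6}S=o(\mu_k)$.

Now let $\operatorname{dist}(x,P)\ge1-1/(4\lambda)$. Use the boundary cells if $\operatorname{dist}(x,\partial M)\le45$, and the interior cells otherwise. In the corresponding chart $x\in W_{s_1}$, because $\eta=o(1/\lambda)$.

By Lemma 2, the probability that some such $x$ lies within $200$ of the corresponding walls is $O(\sqrt r\,\lambda^dS)$. Any other such $x$ is wild or lies in a listed hole. The probability that one is wild is $O(\lambda^{2d}e^{-\lambda^{1/3}/C}S)$. Both bounds are $o(\mu_k)$. ∎

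### 6.3. From holes to global topology

Let $Z$ be the set of points $z(K)$ for listed holes $K$. For $s\in[1,2]$, let $\hat{\mathcal C}_s$ be the Čech complex of $P\cup Z$, intrinsic or ambient as appropriate. No two points of $Z$ are adjacent. So $\hat{\mathcal C}_s$ is obtained from $\mathcal C_s$ by attaching a cone over the link $\mathcal L'_s(K)$ of each $z(K)$.

For a robust hole, apply Lemma 1(i) with $g$ the true distance. Take $T=\bar B(z,20)\subset X$ in the intrinsic setting and $T=\mathbb R^{d'}$ in the ambient setting. We obtain:

> (15) $\mathcal L'_1(K)=\mathcal L_1(K)$, and the filtrations $\mathcal L'_s(K)$ and $\mathcal L_s(K)$, $1\le s\le2$, pass through the same complexes.

**Lemma 9.** *On $\mathcal G$, for every $s\in[1,2]$,*
$$H_k(\mathcal C_s)\cong H_k(M)\oplus\bigoplus_{K\text{ listed}}H_k(\mathcal L_s'(K)).$$
*If all the $\mathcal L'_s(K)$ are contractible, then $\mathcal C_s\simeq M$. Also $\mathcal C_s\simeq M$ for $2\le s\le r_M/r$.*

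*Proof.* On $\mathcal G$, the set $P\cup Z$ is $(1-1/(4\lambda))$-dense and $P$ is $\frac32$-dense. By §6.1, $\hat{\mathcal C}_s\simeq M$ for $s\in[1,2]$, and $\mathcal C_s\simeq M$ for $s\ge2$. Attaching cones over contractible subcomplexes preserves homotopy type. This proves the last two assertions.

The pair $(\hat{\mathcal C}_s,\mathcal C_s)$ gives an exact sequence
$$H_{k+1}(\mathcal C_s)\to H_{k+1}(M)\to\bigoplus_KH_k(\mathcal L'_s(K))\to H_k(\mathcal C_s)\to H_k(M).$$
Let $M^\circ$ be $M$ minus the chart balls or half-balls of radius $1/2$ about the locations of the listed holes. Then $M^\circ\subset U_s$, so $H_j(M^\circ)\to H_j(M)$ factors through $H_j(\mathcal C_s)$.

By excision, $H_j(M,M^\circ)=0$ for $j\ne d$. So $H_j(M^\circ)\to H_j(M)$ is bijective for $j\le d-2$ and onto for $j=d-1$. If $k=d-1$, then $\partial M\ne\emptyset$, so $H_d(M)=0$ and $H_{d-1}(M)$ is free. In all cases the first map of the sequence is onto and the last is split onto. ∎

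These groups are finitely generated. Hence $H_k(\mathcal C_s)\cong H_k(M)$ holds exactly when all the local summands vanish.

### 6.4. Poisson limits and parts (a), (b)

Let $N_i$ count the listed holes of the $i$-th core with $H_k(\Omega_1)\ne0$, and put $N=\sum N_i$. The $N_i$ are independent. By Proposition 7(i) and the total sizes of the cores, $\mathbb EN\sim\mu_k$. The expected number of listed holes for which $H_k(\Omega_1)$ is neither $0$ nor $\mathbb Z$ is $o(\mu_k)$.

The holes of one core lie in a fixed union of $O(r^{-p/2})$ unit balls. Distinct holes are more than $9$ apart, and the events that two unit balls more than $2$ apart meet $W_{s_0}$ are independent. Lemma 2 therefore gives
$$\mathbb E[N_i(N_i-1)]+(\mathbb EN_i)^2\le C\big(r^{-p/2}\lambda^de^{-\alpha\Lambda}\big)^2.$$
Summing over the $O(r^{-p/2})$ cores of each type and using (14),
$$\sum_i\Big(\mathbb E[N_i(N_i-1)]+(\mathbb EN_i)^2\Big)\le C\sqrt r\,\lambda^{2d}S^2=o(\mu_k^2).\tag{16}$$

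Suppose $\mu_k\to\mu<\infty$. By (16), whp $N$ equals the sum of the independent indicators $\mathbf 1\{N_i\ge1\}$. Their means tend uniformly to $0$ and sum to $\mu+o(1)$. So $N$ converges in law to $\mathrm{Poisson}(\mu)$. By Lemma 8, $\mathcal G$ holds whp. Lemmas 3 and 9 and (15) now give $H_k(\mathcal C_1)\cong H_k(M)\oplus\mathbb Z^N$ whp.

Suppose $\mu_k\to\infty$; here the complex is intrinsic. By (16), $\operatorname{Var}N\le\mathbb EN+o(\mu_k^2)$. By Chebyshev's and Markov's inequalities and Lemma 8, whp there are at least $\frac34\mu_k$ robust listed holes with $H_k(\mathcal L_1')\cong\mathbb Z$.

For each of them, $K\setminus U_1$ is open and closed in $M\setminus U_1$. By excision and the nerve theorem, it contributes to $H_{k+1}(M,U_1)$ the direct summand
$$H_{k+1}\big(B(z,1),\,B(z,1)\cap U_1\big)\cong H_k(\mathcal L'_1)\cong\mathbb Z.$$
The exact sequence of $(M,U_1)$ then gives
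$$\operatorname{rank}H_k(U_1)\ge\tfrac34\mu_k-\operatorname{rank}H_{k+1}(M).$$
This proves (a).

For (b) with $\mu<\infty$, count instead the listed holes with $H_k(\Omega_s)\ne0$ for some $s\in[1,2]$. By Proposition 7(ii), the mean is asymptotic to $\mu_k^*$. Since $\mu_k=O(\mu_k^*)$, the event $\mathcal G$ holds whp, and (16) again gives a Poisson limit. By Lemma 9 and (15), on $\mathcal G$ this count is zero exactly when $\mathcal R_k^*$ holds.

The case $\mu=\infty$ follows because $\mathcal R_k^*(r)$ is increasing in $r$. Indeed, compare with a larger radius at which $\mu_k^*$ equals an arbitrarily large constant.

### 6.5. Parts (c) and (d)

Homotopy equivalence implies $\mathcal R_{d-1}$. By (a) and (b), it suffices to prove the converse implication whp when $\mu<\infty$. By Lemma 9 and (15), it is enough to show that whp, for every listed hole,
$$H_{d-1}(\Omega_s)=0\ \Longrightarrow\ \Omega_s\text{ is contractible}.\tag{17}$$
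We need this at $s=1$ when $\mu_{d-1}$ is bounded, and for all $s\in[1,2]$ when $\mu_{d-1}^*$ is bounded.

By Lemma 3, $\Omega_s$ is connected. It is a noncompact $d$-manifold, possibly with boundary, so $H_j(\Omega_s)=0$ for $j\ge d$. If $d=2$, it has the homotopy type of a graph, and (17) follows.

Let $d\ge3$ and suppose $\mu_{d-1}$ is bounded. Since $A>0$, we have $r^{1-d}e^{-\Lambda/2}\le C\lambda^2$, and hence $r^{-d}e^{-\Lambda}\le C\lambda^4r^{d-2}$. By Lemma 2, whp no interior core has a listed hole.

In the half-space model, $m_j=o(m_{d-1})$ for $1\le j\le d-2$, because of the powers of $\log\Lambda$. By Proposition 7(i) and (iii), whp every listed hole has $\Omega_1$ simply connected and $H_j(\Omega_1)=0$ for $1\le j\le d-2$. The Hurewicz and Whitehead theorems give (17).

When $\mu^*_{d-1}$ is bounded, the same argument applies to all $s\in[1,2]$, using $m_j^*=o(m_{d-1}^*)$ and Proposition 7(ii) and (iii). This proves (c).

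Every argument for $\mu<\infty$ was given for both the intrinsic and the ambient complex, which proves (d). ∎
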